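\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Cone}{Cone}

\begin{document}

\title[Totally nonnegative Hessenberg varieties]{Totally nonnegative Hessenberg varieties\\ and critical points of a potential}
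\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hessenberg variety, Peterson variety, total positivity, superpotential}
\subjclass[2020]{14M15, 20G20, 15B48, 57N45}

\begin{abstract}
Let $Y$ be a regular nilpotent Hessenberg variety of dimension $d$, in any Lie type. We prove that its totally nonnegative part is a cone, is paved by half-spaces, and is the closure of an open $d$-ball whose boundary has the homotopy type of a $(d-1)$-sphere. We prove that it is a closed ball for a family of Hessenberg spaces, defined in all Lie types, whose extreme members give the Peterson variety and the flag variety. We prove the same for the Hessenberg hypersurface in type A.
\end{abstract}

\maketitle

\section{Introduction}

Fix a complex semisimple group $G$ with a pinning, and let $e$ be the sum of the positive Chevalley generators. A $B$-stable subspace $H$ with $\fb\subseteq H\subseteq\fg$ determines the \emph{regular nilpotent Hessenberg variety}
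\[
 Y=\{gB\in G/B\mid \Ad_{g^{-1}}e\in H\}
\]
(see \cite{DPS}). We assume that $H$ contains $H_0\coloneqq\fb\oplus\bigoplus_i\fg_{-\alpha_i}$, which is no loss of generality (Remark~\ref{rem Levi}). The smallest choice $H=H_0$ gives the Peterson variety, and the largest gives $G/B$. These varieties have dimension $d=\dim H/\fb$, are paved by affine spaces \cite{Pr}, and are usually singular. See \cite{AH} for a survey.

Lusztig \cite{Lu} introduced the totally nonnegative part $(G/B)_{\ge0}$ of the flag variety. Galashin--Karp--Lam showed that it is a closed ball \cite{GKL1} and a regular CW-complex \cite{GKL2}; see also \cite{BH}. The same statements were recently obtained for the wonderful compactification \cite{EK,HX}. It is natural to ask how much of this is true for
\[
 Y_{\ge0}\coloneqq Y\cap(G/B)_{\ge0}\qquad\text{and}\qquad Y_{>0}\coloneqq Y\cap(G/B)_{>0}.
\]

For the Peterson variety, this question goes back to Rietsch \cite{R06}. She proved contractibility in type A and conjectured that $Y_{\ge0}$ is a cube. Her conjecture was proved by Abe--Zeng \cite{AZ} in type A and by Abe--Gui--Zeng \cite{AGZ} in all types, using a map to a toric orbifold and a theorem of Lam--Rietsch \cite{LR}. We know of no earlier result on the topology of $Y_{\ge0}$ for the Hessenberg spaces strictly between $H_0$ and $\fg$. The existing methods do not apply to them. No toric model is available, and the flow $\exp(t(e+f))$ of \cite{GKL1} does not preserve $Y$. Moreover, the Richardson strata of $Y_{\ge0}$ need not form a CW-complex (Example~\ref{ex not CW}).

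Our first result holds for every $H$. We write $\partial Y\coloneqq Y_{\ge0}-Y_{>0}$.

\begin{theorem}\label{thm general}
For every $G$ and every Hessenberg space $H\supseteq H_0$, the following hold.
\begin{itemize}
\item[(1)] $Y_{>0}$ is homeomorphic to $\R^d$, and its closure is $Y_{\ge0}$.
\item[(2)] If a Schubert cell meets $Y$ in dimension $k\ge1$, then it meets $Y_{\ge0}$ in a set homeomorphic to $\R^{k-1}\times\R_{\ge0}$.
\item[(3)] $Y_{\ge0}$ is homeomorphic to the cone over a compact polyhedron, and $\partial Y$ is homotopy equivalent to $S^{d-1}$.
\end{itemize}
\end{theorem}

Our second result determines the homeomorphism type in two families.

\begin{theorem}\label{thm ball}
Suppose that the Hessenberg space $H\supseteq H_0$ satisfies one of the following:
\begin{itemize}
\item[(a)] $H=H_0+\fb'$ for some Borel subalgebra $\fb'$ containing $\ft$;
\item[(b)] $G=SL_n$, and $H$ has codimension one in $\fg$.
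\end{itemize}
Then $Y_{\ge0}$ is homeomorphic to a closed $d$-dimensional ball with interior $Y_{>0}$.
\end{theorem}

Case (a) includes $H=H_0+\fp$ for every standard parabolic subalgebra $\fp$, in every Lie type. Taking $\fp=\fg$ gives the theorem of \cite{GKL1} for $G/B$. Taking $\fp=\fb$ gives the homeomorphism type of the totally nonnegative Peterson variety (though not its cubical cell structure), by an argument independent of \cite{LR}.

Both theorems come from one description of $Y_{>0}$. The space $H$ defines a foliation of $U^-_{>0}$, and $Y_{>0}$ is the set of critical points, along the leaves, of the character $\chi(u)=\langle e,\log u\rangle$. A version of this description transverse to a Schubert cell gives the density of $Y_{>0}$. When each leaf has only one critical point, we can replace the missing flow as follows: move a point of $Y_{\ge0}$ off $Y$ by $\exp(sf)$, and return to $Y$ by minimizing $\chi$ on the new leaf. The main point is that this map tends to the identity as $s\to0$, even at the singular points of $Y$ (Proposition~\ref{prop Psi}). Known results of geometric topology then show that $Y_{\ge0}$ is a ball.

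Several ingredients have earlier sources. The description of Peterson strata as critical loci of a superpotential is due to Givental \cite{Gi} and Rietsch \cite{R06,R08}, and convexity in logarithmic coordinates is the standard way to find its positive critical point. Li--Rietsch--Yang \cite{LRY} recently extended Peterson's theory to general Schubert varieties; the functions $F_v$ of Section~\ref{sec density} are in the same spirit. The flow $\exp(te)$ appears in \cite{R06}, and our cone structure is of the kind studied in \cite{GKL1,EK}.

We have not been able to prove that $Y_{\ge0}$ is a ball for every $H$. For general $H$, Theorem~\ref{thm general} gives this only up to homotopy. Conditions (a) and (b) are used only to prove the uniqueness of the critical point on a leaf.

Section~\ref{sec notation} collects notation and known facts. Section~\ref{sec cells} proves the paving and the cone structure, and Section~\ref{sec density} proves the density of $Y_{>0}$. Section~\ref{sec Psi} reduces Theorem~\ref{thm ball} to the uniqueness statement (Theorem~\ref{thm unique}), which is proved in Section~\ref{sec unique}. The Appendix contains the proof of a topological lemma.

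\section{Notation}\label{sec notation}

\subsection{Set up}

We take $G$ simply connected and split over $\R$, with opposite Borel subgroups $B=TU$ and $B^-=TU^-$. We write $\Phi^+$ for the positive roots, $\alpha_i$ and $\varpi_i$ $(i\in I)$ for the simple roots and fundamental weights, and $W$ for the Weyl group, with longest element $w_0$. Let $e_i,f_i$ be Chevalley generators, and set
\[
 e=\sum_i e_i,\qquad f=\sum_i f_i,\qquad x_i(t)=\exp(te_i),\qquad y_i(t)=\exp(tf_i).
\]
Put $\dot s_i=x_i(-1)y_i(1)x_i(-1)$, and define $\dot w$ by means of a reduced word.

\emph{From now on, all groups, Lie algebras and varieties stand for their real points, with the analytic topology.} We write $X_w^\circ=B\dot wB/B$ and $\Omega_w^\circ=B^-\dot wB/B$.

The Killing form $\langle\ ,\ \rangle$ is positive definite on $\ft$, and $\langle e_i,f_i\rangle>0$. For $\lambda>0$, let $\rho(\lambda)\in T_{>0}$ be the element on which every $\alpha_i$ takes the value $\lambda$. It contracts $X_w^\circ$ to $\dot wB$ as $\lambda\to0$, and it contracts $\Omega_w^\circ$ to $\dot wB$ as $\lambda\to\infty$. We have $\rho(\lambda)\exp(te)=\exp(\lambda te)\rho(\lambda)$.

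Since $e$ belongs to a principal $\mathfrak{sl}_2$-triple \cite{Ko}, the map $\ad e$ is injective on $\fu^-$, and $[e,\fu]=[\fu,\fu]$. The latter equality shows that
\begin{equation}\label{eq pi}
 \pi\colon U\to E\coloneqq e+[\fu,\fu]\quad;\quad b\mapsto\Ad_{b^{-1}}e
\end{equation}
is a submersion.

\subsection{Total positivity}

Let $U_{\ge0}$ and $U^-_{\ge0}$ be the monoids generated by the $x_i(t)$ and by the $y_i(t)$ with $t\ge0$, respectively. Set $U^-(w)=U^-_{\ge0}\cap B\dot wB$ and $U^-_{>0}=U^-(w_0)$, and define $U_{>0}$ symmetrically. By definition, $(G/B)_{\ge0}$ is the closure of $(G/B)_{>0}=U^-_{>0}B/B$. We put $R_{v,w}=(G/B)_{\ge0}\cap\Omega_v^\circ\cap X_w^\circ$. The following facts are standard; see \cite{Lu,R99,MR} and \cite[Section~4]{AGZ}.

\begin{itemize}
\item[(P1)] For a reduced word $(i_1,\dots,i_m)$ of $w$, the product $y_{i_1}(t_1)\cdots y_{i_m}(t_m)$ gives a diffeomorphism $\R_{>0}^m\to U^-(w)$, and $U^-(w)$ is a connected component of $U^-\cap B\dot wB$. For $w=w_0$, the products with all $t_k\ge0$ fill the closed set $U^-_{\ge0}$. The set $U^-_{>0}$ is a two-sided ideal of $U^-_{\ge0}$ containing $\exp(tf)$ for $t>0$. The symmetric statements hold for $U$.
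\item[(P2)] $(G/B)_{\ge0}$ contains every $\dot wB$ and is stable under $U_{\ge0}$, $T_{>0}$ and $U^-_{\ge0}$. We have $U_{>0}\cdot(G/B)_{\ge0}\subseteq\Omega_1^\circ$, $R_{1,w}=U^-(w)B/B$, and $U^-_{>0}B=U_{>0}\dot w_0B$.
\item[(P3)] $R_{v,w_0}=U^-(w_0v^{-1})\dot vB/B$, and this set is Zariski dense in $\Omega_v^\circ$. If $vs_i>v$, then $R_{v,vs_i}=\dot v\,y_i(\R_{>0})B/B$.
\end{itemize}

Let $\eta_j$ be a highest weight vector of weight $\varpi_j$. For $\sigma,\tau\in W$, the generalized minor $\Delta^j_{\sigma,\tau}(g)$ is the coefficient of $\dot\sigma\eta_j$ in $g\dot\tau\eta_j$. It depends only on $\sigma\varpi_j$ and $\tau\varpi_j$.

\begin{itemize}
\item[(P4)] $\Delta^j_{\sigma,\tau}(y_{i_1}(t_1)\cdots y_{i_m}(t_m))$ is a polynomial with nonnegative coefficients \cite[Theorem~5.8]{BZ}.
\item[(P5)] If $\sigma s_j>\sigma$ and $\tau s_j>\tau$, then, with $(a_{kj})$ the Cartan matrix,
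\[
 \Delta^j_{\sigma,\tau}\,\Delta^j_{\sigma s_j,\tau s_j}
 =\Delta^j_{\sigma s_j,\tau}\,\Delta^j_{\sigma,\tau s_j}
 +\prod_{k\ne j}(\Delta^k_{\sigma,\tau})^{-a_{kj}}
\]
\cite[Theorem~1.17]{FZ}.
\end{itemize}

\section{Hessenberg variety and its totally nonnegative cells}\label{sec cells}

Write $H=\fb\oplus\bigoplus_{\alpha\in\Phi_H}\fg_{-\alpha}$ with $\Phi_H\subseteq\Phi^+$, so that $d=|\Phi_H|$. We set
\[
 \fn\coloneqq H^\perp=\bigoplus_{\alpha\in\Phi^+-\Phi_H}\fg_\alpha,\qquad N\coloneqq\exp\fn.
\]
The subgroup $N$ is normal in $B$, and the assumption $H\supseteq H_0$ means that $\fn\subseteq[\fu,\fu]$. We have
\begin{equation}\label{eq Y}
 gB\in Y\quad\Longleftrightarrow\quad\langle e,\Ad_g\fn\rangle=0.
\end{equation}
The variety $Y$ is stable under $\exp(te)$ and $\rho(\lambda)$.

\begin{remark}\label{rem Levi}
For an arbitrary Hessenberg space, let $K=\{i\mid\alpha_i\in\Phi_H\}$. Then $H\subseteq\fp_K$. Since $e$ lies in only one conjugate of $\fp_K$, we get $Y\subseteq P_K/B$. Thus $Y$ is a variety of the above kind for the derived group of the Levi subgroup, and the two meanings of $Y_{\ge0}$ agree by \cite[Lemma~4.5]{AGZ}.
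\end{remark}

\subsection{Intersections with Schubert cells}

For $w\in W$, write $\fn_w\coloneqq\Ad_{\dot w}\fn=\fn_w^+\oplus\fn_w^-$ with $\fn_w^+\subseteq\fu$ and $\fn_w^-\subseteq\fu^-$. Set
\[
 E_w\coloneqq\{X\in E\mid\langle X,\fn_w^-\rangle=0\}.
\]
By \eqref{eq Y}, a point $b\dot wB$ with $b\in U$ lies in $Y$ if and only if $\pi(b)\in E_w$. Hence $Y$ meets $X_w^\circ$ exactly when $\fn_w^-\subseteq[\fu^-,\fu^-]$, and in this case $\dot wB\in Y$. We call such $w$ \emph{admissible}. Since $\pi$ is a submersion, $Y\cap X_w^\circ$ is then a closed submanifold of $X_w^\circ$ of dimension
\[
 d_w\coloneqq\ell(w)-\dim\fn_w^-=|\{\alpha\in\Phi_H\mid w\alpha<0\}|.
\]

\begin{lemma}\label{lem theta}
Let $w\ne1$. There is a continuous function $\theta\colon X_w^\circ\to\R$ such that
\[
 \exp(te)x\in(G/B)_{\ge0}\iff t\ge\theta(x),\qquad
 \exp(te)x\in R_{1,w}\iff t>\theta(x).
\]
\end{lemma}

\begin{proof}
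For $x\in X_w^\circ$, let $S$ be the closed set of $t$ with $\exp(te)x\in(G/B)_{\ge0}$. By (P1) and (P2), $R_{1,w}$ is open in $X_w^\circ$, and $\exp(t'e)x\in R_{1,w}$ whenever $t'>t\in S$. As $t\to\infty$, we have
\[
 \rho(1/t)\exp(\pm te)x=\exp(\pm e)\rho(1/t)x\longrightarrow\exp(\pm e)\dot wB.
\]
Since $\exp(e)\dot wB\in R_{1,w}$, the set $S$ is non-empty. If $S=\R$, then $\exp(-e)\dot wB\in(G/B)_{\ge0}$. This gives $\dot wB\in\Omega_1^\circ$ by (P2), contrary to $w\ne1$. Hence $S=[\theta(x),\infty)$ for a real number $\theta(x)$, and both equivalences follow. They show that $\{\theta\le t\}$ is closed and $\{\theta<t\}$ is open, so $\theta$ is continuous.
\end{proof}

\begin{proposition}\label{prop half}
Let $w\ne1$ be admissible. There is a homeomorphism $Y_{\ge0}\cap X_w^\circ\cong\R^{d_w-1}\times\R_{\ge0}$ under which $Y\cap R_{1,w}$ corresponds to $\R^{d_w-1}\times\R_{>0}$. In particular, $Y_{>0}\cong\R^d$.
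\end{proposition}

\begin{proof}
Identify $X_w^\circ$ with $\fu\cap\Ad_{\dot w}\fu^-$ by the exponential map. Then $\rho$ acts linearly with positive weights. Choose $i$ with $s_iw<w$. The action of $\exp(te)$ adds $t$ to the $e_i$-coordinate. So the zero set $\Sigma$ of this coordinate in $Y\cap X_w^\circ$ is a closed submanifold, and $(x,t)\mapsto\exp(te)x$ is a diffeomorphism $\Sigma\times\R\to Y\cap X_w^\circ$.

The submanifold $\Sigma$ contains $0$ and is $\rho$-stable. A $\rho$-equivariant linear projection onto $T_0\Sigma$ restricts to a map $\Sigma\to T_0\Sigma$ which is a diffeomorphism near $0$. By equivariance it is a global diffeomorphism, so $\Sigma\cong\R^{d_w-1}$. By Lemma~\ref{lem theta}, the map $(x,t)\mapsto\exp((t+\theta(x))e)x$ on $\Sigma\times\R_{\ge0}$ has the required properties.
\end{proof}

\subsection{The cone structure}

Consider the compact semialgebraic sets
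\[
 \Lambda\coloneqq Y_{\ge0}-\Omega_1^\circ,\qquad\Lambda'\coloneqq\Lambda-X_{w_0}^\circ.
\]
They form a polyhedral pair, and $\Lambda-\Lambda'\cong\R^{d-1}$ by Proposition~\ref{prop half}. We use the convention that the cone over the empty set is a point.

\begin{proposition}\label{prop cone}
There is a homeomorphism of pairs
\[
 (Y_{\ge0},\,\partial Y)\cong(\Cone\Lambda,\ \Lambda\cup\Cone\Lambda').
\]
Consequently, $\partial Y$ is homotopy equivalent to $S^{d-1}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem theta}, the map $(x,t)\mapsto\exp(te)x$ is a continuous bijection from $\Lambda\times[0,\infty)$ onto $Y_{\ge0}-\{B\}$. It sends $(\Lambda-\Lambda')\times(0,\infty)$ onto $Y_{>0}$. For $t>0$ we have
\[
 \exp(te)(G/B)_{\ge0}=\rho(t)\exp(e)(G/B)_{\ge0},
\]
and $\exp(e)(G/B)_{\ge0}$ is a compact subset of $\Omega_1^\circ$. So these sets shrink to the point $B$ as $t\to\infty$. Our map therefore extends to a continuous bijection from the compact space $\Cone\Lambda$ onto $Y_{\ge0}$, which is a homeomorphism. Finally, $\Lambda\cup\Cone\Lambda'$ is homotopy equivalent to the one-point compactification of $\Lambda-\Lambda'$.
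\end{proof}

\begin{example}\label{ex not CW}
Let $G=SL_4$ and $Y=\{V_\bullet\mid eV_1\subseteq V_3\}$, and let $\epsilon_1,\dots,\epsilon_4$ be the standard basis. Take $v=1432$ and $w=vs_1=4132$, so that $d_v=d_w=3$. For $t>0$, the point $x(t)=\dot vy_1(t)B\in R_{v,w}$ has
\[
 V_1=\langle\epsilon_1+t\epsilon_4\rangle,\qquad V_3=\langle\epsilon_1,\epsilon_3,\epsilon_4\rangle,
\]
so it lies in $Y$. As $t\to0$, the points $\exp(e)x(t)\in Y\cap R_{1,w}$ converge to a point of $Y\cap R_{1,v}$. Both strata have dimension $3$. Hence the Richardson strata of $Y_{\ge0}$ do not form a CW-complex, although $Y_{\ge0}$ is a ball by Theorem~\ref{thm ball}.
\end{example}

\section{The potential and the closure of $Y_{>0}$}\label{sec density}

\subsection{The functions $\chi$ and $F_v$}

Define a homomorphism
\[
 \chi\colon U^-\to\R\quad;\quad u\mapsto\langle e,\log u\rangle.
\]
It sends $y_i(t)$ to $\langle e_i,f_i\rangle t$. By (P1), its restriction to $U^-_{\ge0}$ is proper and nonnegative, and it vanishes there only at $1$.

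Each $y\in\fu$ defines a vector field $\partial_y$ on $U^-$ as follows. For small $s$, write $u\exp(sy)=b(s)u(s)$ with $b(s)\in B$ and $u(s)\in U^-$, and let $\partial_y$ take the value $u'(0)$ at $u$. Since $u(s)\in BuB$, this field is tangent to every $U^-(w)$. Differentiating gives $\Ad_uy=b'(0)+u'(0)u^{-1}$. Hence $\partial_y$ vanishes at $u$ if and only if $\Ad_uy\in\fb$. Since $\langle e,\fb\rangle=0$, we also get
\begin{equation}\label{eq dchi}
 \partial_y\chi(u)=\langle e,\Ad_uy\rangle.
\end{equation}

Fix $v\in W$ and put $z=w_0v^{-1}$. We use the coordinates $t_1,\dots,t_m$ on $U^-(z)$ given by a reduced word $(i_1,\dots,i_m)$ of $z$. For each $j$ with $vs_j>v$, set
\[
 \varphi_j^v\coloneqq\frac{\Delta^j_{w_0,vs_j}}{\Delta^j_{w_0,v}},\qquad\text{and let}\qquad
 F_v\coloneqq\chi+\sum_{j\,:\,vs_j>v}\varphi_j^v.
\]
If all $t_k$ are non-zero complex numbers, then $u\dot v$ lies in the open Bruhat cell. So the denominator of $\varphi^v_j$ has no zero on $(\C^\times)^m$, and it is a monomial. By (P4),
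\begin{equation}\label{eq Laurent}
 \text{$\varphi_j^v$ is a Laurent polynomial in $t_1,\dots,t_m$ with nonnegative coefficients.}
\end{equation}
If $n\in U$ and $c$ is the $e_j$-coefficient of $\log n$, then $n\dot s_j\eta_j=\dot s_j\eta_j+c\eta_j$. Hence, for $n\in U$,
\begin{equation}\label{eq phi}
 u\dot v\in B\dot w_0n\quad\Longrightarrow\quad\text{$\varphi_j^v(u)$ is the $e_j$-coefficient of $\log n$.}
\end{equation}

\begin{lemma}\label{lem proper}
The sublevel sets of $F_v$ in $U^-(z)$ are compact.
\end{lemma}

\begin{proof}
On a sublevel set the $t_k$ are bounded. So it suffices to consider a sequence of points $u$ along which all $t_k$ converge and some $t_k$ tends to $0$, and to show that some $\varphi^v_j(u)$ tends to $\infty$. Let $u_\infty$ be the limit of $u$, and define $w$ by $u_\infty\dot v\in B\dot wB$. Since $u_\infty$ is a product of fewer than $m$ factors, we have $w\ne w_0$.

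Multiply $\dot v$ on the left by the factors of $u_\infty$, one at a time. At each step, the Bruhat cell changes from some $\sigma$ to $\sigma$ or $s_i\sigma$. The minors $\Delta^k_{\sigma,v}$ $(k\in I)$ of the product of the factors are positive before the step, and they remain positive by (P4). This rules out a change to $s_i\sigma<\sigma$. Hence $w\ge v$ in the left weak order. Choose $j$ with $ws_j>w$. Then $vs_j>v$ as well.

For $\sigma\ge v$, the polynomial $\Delta^j_{\sigma,v}$ is non-zero by (P3), because $\dot\sigma B$ lies in the closure of $\Omega_v^\circ$. So it is positive on $U^-(z)$. Put $r_\sigma=\Delta^j_{\sigma,vs_j}/\Delta^j_{\sigma,v}\ge0$. We have $r_{\sigma s_k}=r_\sigma$ for $k\ne j$. If $\sigma s_j>\sigma$, then (P5) gives
\[
 r_{\sigma s_j}-r_\sigma=\frac{\prod_{k\ne j}(\Delta^k_{\sigma,v})^{-a_{kj}}}{\Delta^j_{\sigma,v}\,\Delta^j_{\sigma s_j,v}}\ge0.
\]
Thus $r_\sigma$ increases along the right weak order, and
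\[
 \varphi^v_j=r_{w_0}\ge r_{ws_j}\ge\frac{\prod_{k\ne j}(\Delta^k_{w,v})^{-a_{kj}}}{\Delta^j_{w,v}\,\Delta^j_{ws_j,v}}.
\]
Since $u_\infty\dot v\in B\dot wB$, all $\Delta^k_{w,v}(u_\infty)$ are non-zero, whereas $\Delta^j_{ws_j,v}(u_\infty)=0$. So the right hand side tends to $\infty$.
\end{proof}

\begin{proposition}\label{prop transversal}
The map
\[
 U^-(z)\to(\fn_v^+)^*\quad;\quad u\mapsto\big(y\mapsto\langle e,\Ad_uy\rangle\big)
\]
has a zero $u_v$ at which it is a submersion.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem proper}, $F_v$ attains its minimum at a point $u_v$. In the coordinates $\log t_k$, the function $\chi$ has positive definite Hessian, and each $\varphi^v_j$ is convex by \eqref{eq Laurent}. So $u_v$ is a nondegenerate critical point.

Let $y\in\fn_v^+$. Then $u\exp(sy)\dot v\in u\dot vN$ and $N\subseteq[U,U]$, so $\partial_y\varphi_j^v=0$ by \eqref{eq phi}. By \eqref{eq dchi}, our map is $u\mapsto(y\mapsto\partial_yF_v(u))$, and it vanishes at $u_v$. Since $u_v\dot v\in B\dot w_0B$, we have $\Ad_{u_v\dot v}\fu\cap\fb=0$. Thus $y\mapsto\partial_y$ embeds $\fn_v^+$ in the tangent space at $u_v$. The nondegeneracy of the Hessian now shows that the differential of our map is surjective.
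\end{proof}

\subsection{Density of $Y_{>0}$}

\begin{theorem}\label{thm dense}
$Y_{>0}$ is dense in $Y_{\ge0}$.
\end{theorem}

\begin{proof}
Let $x\in Y_{\ge0}$. Since $x$ is the limit of $\exp(te)x$ as $t\to0^+$, we may assume that $x\in R_{1,v}$ for some admissible $v$. Write $x=b\dot vB$ with $b\in U$, and put $X=\pi(b)\in E_v$. We keep the notation $z=w_0v^{-1}$.

Let $\fm\subseteq[\fu,\fu]$ be the sum of the root spaces opposite to those in $\fn_v^-$. For every $u\in U^-$, the pairing
\begin{equation}\label{eq pairing}
 \fm\times\fn_v^-\to\R\quad;\quad(M,y)\mapsto\langle M,\Ad_uy\rangle
\end{equation}
is nondegenerate, because it is triangular with respect to height. Consider the system
\begin{equation}\label{eq system}
 \langle X'+M,\Ad_u\fn_v\rangle=0\qquad(X'\in E_v,\ M\in\fm,\ u\in U^-(z)).
\end{equation}
For $X'=e$ and $M=0$, the equations coming from $\fn_v^-$ hold for all $u$, since $\fn_v^-\subseteq[\fu^-,\fu^-]$. So $(e,0,u_v)$ is a solution. By Proposition~\ref{prop transversal} and the nondegeneracy of \eqref{eq pairing}, the differential of the system with respect to $(M,u)$ is surjective there. Hence every $X'\in E_v$ near $e$ admits a solution $(M,u)$ which tends to $(0,u_v)$ as $X'\to e$.

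Apply this to $X'=\lambda^{-1}\Ad_{\rho(\lambda)}X$, which tends to $e$ as $\lambda\to0$, and put
\[
 M_\lambda=\lambda\Ad_{\rho(\lambda)^{-1}}M,\qquad u_\lambda=\rho(\lambda)^{-1}u\rho(\lambda).
\]
Then $(X,M_\lambda,u_\lambda)$ solves \eqref{eq system}, and $u_\lambda\to1$. The equations coming from $\fn_v^-$ determine $M_\lambda$ as a continuous function of $u_\lambda\in U^-$. This function vanishes at $1$ because $X\in E_v$. Hence $M_\lambda\to0$. Since \eqref{eq pi} is a submersion, there are $b_\lambda\to b$ in $U$ with $\pi(b_\lambda)=X+M_\lambda$. By \eqref{eq Y}, we obtain points
\[
 x_\lambda\coloneqq b_\lambda u_\lambda\dot vB\in Y\cap X_{w_0}^\circ,\qquad x_\lambda\to x.
\]

It remains to see that $x_\lambda$ is totally positive for small $\lambda$. As $t\to\infty$, the element $\rho(1/t)\exp(te)b\rho(t)$ tends to $\exp(e)\in U_{>0}$. So we can fix $t_0>0$ with $\exp(t_0e)b\in U_{>0}$. For small $\lambda$ we then have $\exp(t_0e)b_\lambda\in U_{>0}$, and $\exp(t_0e)x_\lambda\in(G/B)_{>0}$ by (P2). The path $\exp(te)x$ $(0\le t\le t_0)$ lies in the open set $\Omega_1^\circ$. Hence, for small $\lambda$, the path $\exp(te)x_\lambda$ lies in $\Omega_1^\circ\cap X_{w_0}^\circ$. Since $(G/B)_{>0}$ is a connected component of this set, we conclude that $x_\lambda\in Y_{>0}$.
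\end{proof}

Theorem~\ref{thm general} now follows from Propositions~\ref{prop half} and~\ref{prop cone} and Theorem~\ref{thm dense}.

\section{The maps $\Psi_s$}\label{sec Psi}

We identify $U^-$ with $\Omega_1^\circ$ by $u\mapsto uB$. Then $Y_{>0}$ is a subset of $U^-_{>0}$, and $Y^\circ\coloneqq Y_{\ge0}\cap\Omega_1^\circ$ is a subset of $U^-_{\ge0}$. We write $\varphi_j$ for the function $\varphi_j^v$ with $v=1$.

\subsection{Leaves in $U^-_{>0}$}

For $u\in U^-\cap B\dot w_0B$, define $\nu(u)\in U$ by $u\in B\dot w_0\nu(u)$. Consider the anti-automorphism of $G$ which fixes all $x_i(t)$ and $y_i(t)$ and inverts $T$. Applying it to the last equality in (P2) gives $BU^-_{>0}=B\dot w_0U_{>0}$. Hence
\[
 \nu\colon U^-_{>0}\to U_{>0}
\]
is a diffeomorphism. It reverses order in the following sense.

\begin{lemma}\label{lem order}
For $u,u'\in U^-_{>0}$, we have $u'\in U^-_{\ge0}\,u$ if and only if $\nu(u)\in U_{\ge0}\,\nu(u')$.
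\end{lemma}

\begin{proof}
Fix $i\in I$. Let $P_i\supset B$ be the corresponding minimal parabolic subgroup, and define $i^*$ by $\alpha_{i^*}=-w_0\alpha_i$. Each of the conditions $u'\in y_i(\R)u$ and $\nu(u')\in x_{i^*}(\R)\nu(u)$ is equivalent to $u'\in P_iu$. By (P1), there are $\bar u\in U^-(s_iw_0)$ and $\bar n\in U$ such that
\[
 y_i(\R)u\cap U^-_{>0}=y_i(\R_{>0})\bar u,\qquad
 x_{i^*}(\R)\nu(u)\cap U_{>0}=x_{i^*}(\R_{>0})\bar n.
\]
So $\nu$ induces a homeomorphism of $\R_{>0}$. If it were increasing, then letting the parameter tend to $0$ would give $\bar u\in B\dot w_0\bar n$, which is false. Hence it is decreasing. That is, $u'\in y_i(\R_{\ge0})u$ if and only if $\nu(u)\in x_{i^*}(\R_{\ge0})\nu(u')$. The lemma follows by induction on the number of factors.
\end{proof}

\begin{definition}
The \emph{leaf} through $u\in U^-_{>0}$ is
\[
 L(u)\coloneqq U^-_{>0}\cap BuN=\{u'\in U^-_{>0}\mid\nu(u')\in\nu(u)N\}.
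\]
\end{definition}

A leaf is a closed submanifold of $U^-_{>0}$, not assumed to be connected. Its tangent spaces consist of the vectors $\partial_y$ with $y\in\fn$.

\begin{proposition}\label{prop critical}
A point $u\in U^-_{>0}$ lies in $Y_{>0}$ if and only if it is a critical point of $\chi|_{L(u)}$. Moreover, $\chi$ attains its minimum on every leaf.
\end{proposition}

\begin{proof}
The first claim follows from \eqref{eq Y} and \eqref{eq dchi}. The functions $\varphi_j$ are constant on leaves by \eqref{eq phi}. So the second claim follows from Lemma~\ref{lem proper} with $v=1$.
\end{proof}

\begin{lemma}\label{lem lift}
Let $u\in U^-_{>0}$ and $g\in U^-_{\ge0}$. Then $L(gu)\subseteq U^-_{\ge0}\cdot L(u)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem order}, $\nu(u)=g'\nu(gu)$ for some $g'\in U_{\ge0}$. Let $u'\in L(gu)$. Then $g'\nu(u')$ lies in $U_{>0}\cap\nu(u)N$, so it equals $\nu(\tilde u)$ for some $\tilde u\in L(u)$. By Lemma~\ref{lem order} again, $u'\in U^-_{\ge0}\,\tilde u$.
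\end{proof}

\subsection{Construction of $\Psi_s$}

For $m\in U^-$ and $t$ near $0$, define $m^t\in U^-$ by $m^tB=\exp(te)mB$. This is the nilpotent full Kostant--Toda flow.

\begin{lemma}\label{lem Toda}
Let $m\in U^-$. If $\chi(m)=0$ and $\chi(m^t)\le0$ for all $t$ near $0$, then $m=1$.
\end{lemma}

\begin{proof}
Write $\xi(t)\coloneqq\Ad_{(m^t)^{-1}}e=e+h(t)+\xi_-(t)$ with $h(t)\in\ft$ and $\xi_-(t)\in\fu^-$. Differentiating $\exp(te)m\in m^tB$ gives
\begin{equation}\label{eq Toda}
 (m^t)^{-1}\tfrac{d}{dt}m^t=\xi_-(t).
\end{equation}
Since $\langle\xi,\xi\rangle=\langle e,e\rangle=0$, it follows that
\[
 \tfrac{d}{dt}\chi(m^t)=\langle e,\xi_-\rangle=-\tfrac12\langle h,h\rangle\le0.
\]
So our hypotheses force $\chi(m^t)=0$, and hence $h(t)=0$, on an interval $[-\varepsilon,0]$.

Suppose that $m\ne1$. Let $k\ge1$ be the smallest integer such that the component $\zeta(t)$ of $\log m^t$ of height $-k$ is not identically zero on this interval. The component of $\xi(t)$ of height $1-k$ is $[e,\zeta(t)]$. For $k=1$ this component is $h(t)=0$, and for $k\ge2$ it vanishes by \eqref{eq Toda}. This contradicts the injectivity of $\ad e$ on $\fu^-$.
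\end{proof}

For the rest of this subsection, we assume that
\begin{equation}\label{eq U}
 \text{each leaf contains only one point of $Y_{>0}$.}\tag{U}
\end{equation}
Let $\mu(u)$ denote this point of $L(u)$. By Proposition~\ref{prop critical}, it minimizes $\chi$ on $L(u)$.

The map $\mu\colon U^-_{>0}\to Y_{>0}$ is continuous. Indeed, suppose that $u_k\to u$ in $U^-_{>0}$. Since $F_1(\mu(u_k))\le F_1(u_k)$, Lemma~\ref{lem proper} shows that the points $\mu(u_k)$ stay in a compact subset of $U^-_{>0}$. Any limit point lies in $Y_{>0}\cap L(u)$, so it equals $\mu(u)$.

For $u\in Y^\circ$, we now set
\[
 \Psi_0(u)\coloneqq u,\qquad\Psi_s(u)\coloneqq\mu(\exp(sf)u)\in Y_{>0}\quad(s>0).
\]

\begin{proposition}\label{prop Psi}
Under \eqref{eq U}, the map $(s,u)\mapsto\Psi_s(u)$ is continuous on $\R_{\ge0}\times Y^\circ$.
\end{proposition}

\begin{proof}
Continuity for $s>0$ follows from that of $\mu$. Let $s_k\to0$ with $s_k>0$, and let $u_k\to u$ in $Y^\circ$. We must show that $\Psi_{s_k}(u_k)\to u$. By Theorem~\ref{thm dense} and the continuity of each $\Psi_{s_k}$, we may assume that $u_k\in Y_{>0}$.

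By Lemma~\ref{lem lift}, we can write $\Psi_{s_k}(u_k)=g_k\tilde u_k$ with $g_k\in U^-_{\ge0}$ and $\tilde u_k\in L(u_k)$. Both $u_k$ and $\Psi_{s_k}(u_k)$ minimize $\chi$ on their leaves. Hence
\[
 \chi(u_k)\le\chi(\tilde u_k)\le\chi(g_k)+\chi(\tilde u_k)\le\chi(\exp(s_kf)u_k)=s_k\langle e,f\rangle+\chi(u_k).
\]
Since $\chi$ is proper on $U^-_{\ge0}$, we see that $g_k\to1$ and that $\tilde u_k$ is bounded. It suffices to show that every limit point $\tilde u$ of $\tilde u_k$ equals $u$. Pass to a subsequence with $\tilde u_k\to\tilde u$, and put
\[
 m_k=u_k\tilde u_k^{-1},\qquad m=u\tilde u^{-1}.
\]
Then $m_k\to m$, and $\chi(m)=0$ by the above inequalities.

Choose $\varepsilon>0$ so that $u_k^t$, $m_k^t$ and $m^t$ are defined for all $k$ and all $|t|\le\varepsilon$. The path $u_k^t$ stays in $Y$ and in $U^-\cap B\dot w_0B$. By (P1), it stays in $Y_{>0}$. From $\tilde u_k\in Bu_kN$ we get $m_k\in u_kNu_k^{-1}B$. Multiply this on the left by $\exp(te)$. Since $\exp(te)\in B$ and $B$ normalizes $N$, we obtain $m_k^t\in u_k^tN(u_k^t)^{-1}B$, that is,
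\[
 (m_k^t)^{-1}u_k^t\in Bu_k^tN.
\]
The left hand side is therefore a path in $U^-\cap B\dot w_0B$, and it equals $\tilde u_k$ at $t=0$. So it stays in $U^-_{>0}$, and it lies in $L(u_k^t)$. Since $u_k^t$ minimizes $\chi$ on this leaf, we get $\chi(m_k^t)\le0$. In the limit, $\chi(m^t)\le0$ for $|t|\le\varepsilon$. Lemma~\ref{lem Toda} now gives $m=1$.
\end{proof}

A closed subset $A$ of a compact polyhedron $X$ is a \emph{$Z$-set} if the identity of $X$ is a uniform limit of continuous maps $X\to X-A$.

\begin{corollary}\label{cor Z}
Under \eqref{eq U}, $\partial Y$ is a $Z$-set in $Y_{\ge0}$.
\end{corollary}

\begin{proof}
For small $t>0$, the map $\exp(te)$ is uniformly close to the identity of $Y_{\ge0}$, and its image is a compact subset of $Y^\circ$. On this subset, the maps $\Psi_s$ with $s>0$ take values in $Y_{>0}$. They tend uniformly to the identity by Proposition~\ref{prop Psi}.
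\end{proof}

\subsection{Reduction to the uniqueness of critical points}

Two statements remain to be proved. The first is proved in the Appendix, and the second in Section~\ref{sec unique}.

\begin{lemma}\label{lem top}
Let $(\Lambda,\Lambda')$ be a compact polyhedral pair with $\Lambda-\Lambda'\cong\R^{d-1}$. If $A=\Lambda\cup\Cone\Lambda'$ is a $Z$-set in $X=\Cone\Lambda$, then $X$ is homeomorphic to a closed $d$-ball with boundary $A$.
\end{lemma}

\begin{theorem}\label{thm unique}
Condition \eqref{eq U} holds in cases {\rm(a)} and {\rm(b)} of Theorem~$\ref{thm ball}$.
\end{theorem}

Theorem~\ref{thm ball} follows from these statements, Proposition~\ref{prop cone} and Corollary~\ref{cor Z}.

\section{Proof of Theorem~\ref{thm unique}}\label{sec unique}

\subsection{Case (a)}

Write $\fb'=\Ad_{\dot z^{-1}}\fb$ with $z\in W$. Let $V=U\cap\dot z^{-1}U\dot z$ and $K=\{j\in I\mid z\alpha_j>0\}$. We have $\fn=H_0^\perp\cap(\fb')^\perp=[\fu,\fu]\cap\Ad_{\dot z^{-1}}\fu$. Hence the Lie algebra of $V$ is
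\begin{equation}\label{eq v}
 \mathfrak v=\fn\oplus\bigoplus_{j\in K}\R e_j.
\end{equation}

Every $u\in U^-_{>0}$ factors uniquely as $u=u_1u_2$ with $u_1\in U^-(w_0z^{-1})$ and $u_2\in U^-(z)$. Write $u_2\in B\dot zn_2$ with $n_2\in U$. The element $u_2$ and the coset $Vn_2$ determine each other, since both are equivalent to the coset $Bu_2$. We have
\[
 u\in(B\dot w_0\dot z^{-1}B)\dot zn_2=B\dot w_0Vn_2,
\]
so $V\nu(u)=Vn_2$. It follows that
\[
 D\coloneqq U^-(w_0z^{-1})\,u_2=\{u'\in U^-_{>0}\mid\nu(u')\in V\nu(u)\}.
\]
This submanifold contains $L(u)$, because $N\subseteq V$ is normal in $U$.

Now let $u\in Y_{>0}$. The tangent vectors of $D$ at $u$ are those of the curves $\nu^{-1}(\exp(sy)\nu(u))$ with $y\in\mathfrak v$. For $y\in\fn$, the curve lies in $L(u)$. So $\chi$ and all $\varphi_k$ have derivative zero along it at $s=0$. For $y=e_j$, the derivative of $\varphi_k$ is $\delta_{jk}$ by \eqref{eq phi}, and the derivative of $\chi$ is $-q_j$ for some $q_j\ge0$ by Lemma~\ref{lem order}. In view of \eqref{eq v}, $u$ is a critical point of
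\[
 \chi+\sum_{j\in K}q_j\varphi_j\qquad\text{on $D$.}
\]

Use a reduced word for $w_0z^{-1}$ followed by one for $z$. Then $D$ is obtained by fixing the last $\ell(z)$ coordinates $t_k$. By \eqref{eq Laurent}, our function is strictly convex in the logarithms of the other coordinates. So $u$ is its unique minimum on $D$. Since the $\varphi_j$ are constant on $L(u)$, the point $u$ is the unique minimum of $\chi$ on $L(u)$. This holds for every $u\in Y_{>0}$, which proves \eqref{eq U}.\qed

\subsection{Case (b)}

Here $n\ge3$, and $\fn$ is spanned by the matrix unit $E_{1n}$. Up to a positive constant, which we ignore, $\chi(u)=\sum_ku_{k+1,k}$. The leaf through $u\in U^-_{>0}$ consists of the points $u_s$ with $\nu(u_s)=\nu(u)+sE_{1n}\in U_{>0}$. The set $U_{>0}$ is defined by the positivity of certain minors, and each minor is an affine function of $s$. So $s$ ranges over an interval. It suffices to show that $\chi(u_s)$ is strictly convex. Since $u$ is arbitrary, we need only compute the second derivative at $s=0$.

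Let $p$ be the first column of $u$, let $\phi$ be the last row of $u^{-1}$, and put $S_k=\sum_{j\le k}\phi_jp_j$. From $u_s\in Bu(1+sE_{1n})$ we get $uu_s^{-1}\in(1-sp\phi)B$. The $(k+1,k)$-entry of $uu_s^{-1}$ is the ratio of the minors of $1-sp\phi$ in the first $k$ columns, with rows $\{1,\dots,k-1,k+1\}$ and $\{1,\dots,k\}$. This gives
\[
 \chi(u_s)=\chi(u)+\sum_{k=1}^{n-1}\frac{s\,p_{k+1}\phi_k}{1-sS_k},\qquad
 \frac{d^2}{ds^2}\Big|_{s=0}\chi(u_s)=2\sum_{k=1}^{n-1}p_{k+1}\phi_kS_k.
\]

To find the signs, write $u=y_{n-1}(r_{n-1})\cdots y_1(r_1)\,u'$. Here all $r_k>0$, and $u'$ is a totally positive lower unitriangular matrix on the indices $2,\dots,n$. Let $\phi'$ be the last row of $(u')^{-1}$. Then $\phi'_1=0$, and $(-1)^{n-k}\phi'_k>0$ for $k\ge2$. For $k<n$ we have
\[
 p_{k+1}=r_kp_k>0,\qquad\phi_k=\phi'_k-r_k\phi'_{k+1},\qquad S_k=-p_{k+1}\phi'_{k+1}.
\]
So $\phi_k$ and $S_k$ both have sign $(-1)^{n-k}$, and the second derivative is positive.\qed

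\section{Appendix}

\subsection{Results from geometric topology}

We use the following known theorems.

\begin{itemize}
\item[(T1)] If $Q$ is a $Z$-set in a compact polyhedron $P$, then the inclusion $O-Q\to O$ is a homotopy equivalence for every open $O\subseteq P$ \cite{To}.
\item[(T2)] A polyhedral homology $k$-manifold is a topological manifold if $k\le3$, or if the links of its vertices are simply connected (Edwards, Cannon, Freedman; see \cite{Ed} and \cite[Section~10.4]{Da}).
\item[(T3)] A closed topological manifold homotopy equivalent to a sphere is homeomorphic to a sphere (the Poincar\'e conjecture, known in all dimensions).
\item[(T4)] Let $A\subset S^d$ be homeomorphic to $S^{d-1}$, with $d\ge5$. Suppose that every point of $A$ has arbitrarily small open neighborhoods $O$ such that the components of $O-A$ are simply connected. Then $A$ is locally flat (\v{C}ernavski\u{\i}, Daverman; see \cite[Section~7.6]{DV}).
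\item[(T5)] A locally flat $(d-1)$-sphere in $S^d$ bounds two closed balls \cite{Br}.
\end{itemize}

\subsection{Proof of Lemma~\ref{lem top}}

For $d=1$, the space $X$ is an interval, so assume $d\ge2$.

\emph{Step 1.} Let $(P,Q)$ be a compact polyhedral pair such that $Q$ is a $Z$-set and $P-Q\cong\R^k$, with $k\ge1$. We claim that $\widehat P\coloneqq P\cup\Cone Q$ is homeomorphic to $S^k$.

Let $p\in Q$, and let $L$ and $L'$ be its links in $P$ and $Q$. Applying (T1) to the open star of $p$, with and without the point $p$, shows that $L-L'$ and $L$ are contractible. Thus $(L-L')\times\R$ is a contractible $k$-manifold. By Poincar\'e duality, $H_*(L,L')$ is $\Z$ in degree $k-1$ and zero otherwise. So $L'$ has the homology of $S^{k-2}$, and $Q$ is a homology $(k-1)$-manifold. The link of $p$ in $\widehat P$ is $L\cup\Cone L'$, which is homotopy equivalent to the suspension of $L'$. It has the homology of $S^{k-1}$, and it is simply connected if $k\ge3$.

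The link of the cone point of $\widehat P$ is $Q$. It has the homology of $S^{k-1}$, since $P$ is contractible by (T1) and $P/Q\cong S^k$. If $k\ge3$, it is also simply connected. Indeed, choose open regular neighborhoods $O_2\subset O_1$ of $Q$ such that the complement of a closed round ball in $P-Q\cong\R^k$ lies between $O_2-Q$ and $O_1-Q$. By (T1), the inclusion $O_2-Q\to O_1-Q$ is a homotopy equivalence between spaces homotopy equivalent to $Q$. It factors through a simply connected space.

Finally, the points of $P-Q$ have Euclidean neighborhoods. We conclude that $\widehat P$ is a homology $k$-manifold whose vertex links are simply connected when $k\ge3$. It is homotopy equivalent to $P/Q\cong S^k$. The claim follows from (T2) and (T3).

\emph{Step 2.} The subset $\Lambda'$ is a $Z$-set in $\Lambda$. To see this, restrict a map $X\to X-A$ close to the identity to a middle slice of the cone, and project back to $\Lambda$. Also $X-A\cong(\Lambda-\Lambda')\times\R\cong\R^d$. Applying Step~1 to $(\Lambda,\Lambda')$ and to $(X,A)$, we obtain
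\[
 A=\widehat\Lambda\cong S^{d-1},\qquad\widehat X\cong S^d.
\]

\emph{Step 3.} Let $O$ be a small open star in $\widehat X$ of a point of $A$. Then $O-A$ has two components. The one in $X$ is contractible by (T1), and the one in $\Cone A$ is contractible as well. For $d\ge5$, (T4) shows that $A$ is locally flat. For $d\le4$, the links of a point of $A$ in $\widehat X$ and in $A$ are PL spheres of dimensions $d-1\le3$ and $d-2$, by Step~1 and (T3). Such a pair is standard by the classical Schoenflies theorems, so $A$ is again locally flat. Since $X$ is the closure of a component of $\widehat X-A$, it is a ball with boundary $A$ by (T5).\qed

\end{document}
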